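\documentclass[10pt]{article}

\usepackage[margin=26mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ce}{:=}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\forms}{\mathcal{H}}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Reflections in Mixed Volumes, Lorentzian Polynomials,\\
and the Multilinear Godbersen Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
By how much can the mixed volume of $n$ convex bodies in $\R^n$ grow when $k$ of
them are reflected in the origin? The multilinear form of Godbersen's conjecture
predicts the factor $\binom nk$, which simplices attain. We do not prove this
exact value. For arbitrary bodies and $k\le n/2$, we prove it up to a factor
$1.6\sqrt{k}\,\min\{e^{k^3/(2n^2)},\,1.054^k\}$. This loss is $O(\sqrt k)$ for
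$k\le n^{2/3}$, whereas the classical bound $n^k$ loses at least $k!$.
We lift the bodies to $\R^{2n}$ to bound the reflected mixed volume by the largest
eigenvalue of a differential operator. We then estimate this eigenvalue for every
Lorentzian polynomial with positive coefficients, eliminating one variable at a time.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and results.}
Let $K_1,\ldots,K_n$ be convex bodies in $\R^n$ and let $V(K_1,\ldots,K_n)$ be their
mixed volume. For $1\le k\le n-1$, denote by $C(n,k)$ the smallest constant for which
\begin{equation}\label{eq:problem}
V(-K_1,\ldots,-K_k,K_{k+1},\ldots,K_n)\le C(n,k)\,V(K_1,\ldots,K_n)
\end{equation}
holds for every choice of the bodies. Reflecting all $n$ arguments does not change a
mixed volume. Hence $C(n,k)=C(n,n-k)$, and it is enough to consider $k\le n/2$.
Taking $n$ copies of a simplex gives $C(n,k)\ge\binom nk$. The
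\emph{multilinear Godbersen conjecture} is the statement that $C(n,k)=\binom nk$.

We fall short of this equality. What we prove is that, for all $1\le k\le n/2$,
\begin{equation}\label{eq:result}
C(n,k)\le 1.6\,\sqrt{k}\;
\min\left\{\exp\Bigl(\frac{k^3}{2n^2}\Bigr),\ \Bigl(\frac{256}{243}\Bigr)^{k}\right\}
\binom nk .
\end{equation}
For $k\le n^{2/3}$ this determines $C(n,k)$ up to the factor $2.7\sqrt k$. For every
$k$ it determines $C(n,k)$ up to the factor $1.6\sqrt k\cdot1.027^n$. The bound improves
when some of the reflected bodies coincide (Main Theorem~\ref{thm:geometric}).

Inequality~\eqref{eq:result} follows from a statement about polynomials. A homogeneous
polynomial $P$ of degree $k$ in $k$ variables defines the operator
$Q\mapsto\partial_1\cdots\partial_k(PQ)$ on homogeneous polynomials of each degree $m$.
For a suitable volume polynomial $P$ and $m=n-k$, the spectral radius of this operator
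bounds the left-hand side of~\eqref{eq:problem}, while $\partial_1\cdots\partial_kP$ is
the mixed volume on the right. Main Theorem~\ref{thm:spectral} compares these two numbers.

\paragraph{Geometric background.}
Godbersen~\cite{Godbersen} conjectured in 1938 that \eqref{eq:problem} holds with the
constant $\binom nk$ when $K_1=\cdots=K_n$. This refines the difference body inequality
of Rogers and Shephard~\cite{RS}. In the same way, the multilinear conjecture would give
\[
V(K_1-K_1,\ldots,K_n-K_n)\le\binom{2n}{n}V(K_1,\ldots,K_n),
\]
a conjecture usually attributed to Godbersen and Schneider.

For equal bodies, Artstein-Avidan, Einhorn, Florentin and Ostrover~\cite{AEFO} obtained
the constant $n^n/(k^k(n-k)^{n-k})$, which is too large by a factor of order $\sqrt k$.
Kotrbat\'y and Mouamine~\cite{KM} proved the sharp inequality in 2026 by comparing the
diagonal of $K\times K$ with the whole product. The equality cases were determined
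in~\cite{FPS,FKMW}.

The work closest to ours is that of Artstein-Avidan, Chor and Ostrover~\cite{ACO}. They
extend the argument of~\cite{KM} to lists of different bodies, and we use their inequality
as Lemma~\ref{lem:lifting}. They deduce \eqref{eq:problem} with the constant $\binom nk$
when all reflected bodies coincide~\cite[Corollary~4.2]{ACO}. For arbitrary bodies, the best
bound that we know from the literature is $C(n,k)\le n^k$. It comes from the inclusion
$-K\subseteq nK$ for a body with centroid at the origin.

\paragraph{Algebraic background.}
Volume polynomials belong to the class of Lorentzian polynomials of Br\"and\'en and
Huh~\cite{BH}, whose closure properties we use throughout. Lower bounds for the coefficient
$\partial_1\cdots\partial_kP$ of such polynomials go back to the van der Waerden conjecture
on permanents. Gurvits~\cite{Gurvits1,Gurvits2} proved bounds of this kind for stable
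polynomials and for mixed volumes. His induction replaces $P$ by $\partial_1P|_{x_1=0}$
and follows the capacity of the polynomial. We borrow this induction, but follow a spectral
radius. Each of our steps leads to a problem in three variables, which we treat with the
classical determinantal inequality for three convex bodies; see~\cite{Shephard}.

\paragraph{Organization.}
Section~\ref{sec:concepts} collects the facts that we cite. Section~\ref{sec:lifting}
reduces \eqref{eq:problem} to an eigenvalue problem. Section~\ref{sec:ternary} contains the
estimate in three variables, and Section~\ref{sec:elimination} derives both main theorems
from it. Section~\ref{sec:conclusions} discusses what remains open.

\section{Basic concepts}\label{sec:concepts}

\paragraph{Mixed volumes.}
A \emph{convex body} is a compact convex set with nonempty interior. Mixed volumes are
defined for all nonempty compact convex sets; see~\cite[Chapter~5]{Schneider}. They are
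symmetric, monotone and Minkowski linear in each argument, and they are invariant under
linear maps of determinant $\pm1$. They are positive on convex bodies. They vanish if more
than $d$ arguments lie in a common $d$-dimensional subspace. We write $K[j]$ for $j$
copies of $K$.

Let $\iota_1(x)\ce(x,0)$ and $\iota_2(x)\ce(0,x)$ embed $\R^n$ in $\R^{2n}$, and let
$\pi(x,y)\ce x$. For compact convex sets $M_i\subseteq\R^{2n}$ and $L_i\subseteq\R^n$, the
\emph{projection formula}~\cite[Theorem~5.3.1]{Schneider} states that
\begin{equation}\label{eq:projection}
\binom{2n}{n}V(M_1,\ldots,M_n,\iota_2L_1,\ldots,\iota_2L_n)
=V(\pi M_1,\ldots,\pi M_n)\,V(L_1,\ldots,L_n).
\end{equation}

\paragraph{Lorentzian forms.}
A \emph{form} is a homogeneous real polynomial. We call a form of degree $d$
\emph{positive} if every monomial of degree $d$ in its variables has a positive
coefficient. A positive form of degree $d\ge2$ is \emph{strictly Lorentzian} if the Hessian
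of each of its partial derivatives of order $d-2$ is nonsingular and has exactly one
positive eigenvalue. In degrees $0$ and $1$, every positive form is strictly Lorentzian.
A form is \emph{Lorentzian} if it is a limit of strictly Lorentzian forms. In particular,
limits and partial derivatives of Lorentzian forms are Lorentzian.

\begin{theorem}[{\cite[Theorem~2.10, Corollary~2.32, Theorem~4.1]{BH}}]\label{thm:BH}
Products of Lorentzian forms are Lorentzian. If $F$ is Lorentzian and $A$ is a matrix with
nonnegative entries, then $F(Ax)$ is Lorentzian. For convex bodies $K_1,\ldots,K_r$ in
$\R^n$, the form $\vol(x_1K_1+\cdots+x_rK_r)$ is Lorentzian.
\end{theorem}

The signature condition enters our proof only through the next two inequalities.

\begin{lemma}\label{lem:hessian}
Let $(a_{ij})$ be the Hessian of a Lorentzian quadratic form in three variables. Then
$a_{11}a_{22}\le a_{12}^2$. If $a_{23}>0$ and $\theta\ce a_{13}/a_{23}$, then also
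\[
a_{11}\le2\theta a_{12}-\theta^2a_{22}.
\]
\end{lemma}

\begin{proof}
The matrix has nonnegative entries and at most one positive eigenvalue. Its upper left
$2\times2$ block is therefore not positive definite, which gives the first inequality.
If $a_{23}>0$, the matrix has exactly one positive eigenvalue, so its determinant is
nonnegative:
\[
0\le a_{33}(a_{11}a_{22}-a_{12}^2)+2a_{12}a_{13}a_{23}-a_{11}a_{23}^2-a_{22}a_{13}^2 .
\]
Drop the first summand, which is not positive, and divide by $a_{23}^2$.
\end{proof}

\paragraph{Nonnegative matrices.}
Let $T$ be an irreducible matrix with nonnegative entries and positive diagonal, and let
$\lambda$ be its spectral radius. By the Perron--Frobenius theorem~\cite[Chapter~8]{HJ},
the following holds for every nonzero vector $v\ge0$: as $t\to\infty$, the vectors
$\lambda^{-t}T^tv$ converge to an eigenvector for $\lambda$ with positive entries.
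Consequently, if $D\ge0$ and $Tv\ge Dv$ entrywise, then $D\le\lambda$.

\section{From reflections to eigenvalues}\label{sec:lifting}

Fix convex bodies $K_1,\ldots,K_n$ in $\R^n$ and an integer $1\le k\le n-1$. Put
\[
D\ce V(-K_1,\ldots,-K_k,K_{k+1},\ldots,K_n).
\]

\paragraph{Lifting.}
Place the reflected and the unreflected bodies in different factors of $\R^n\times\R^n$.
The reflection then appears by itself when we project along the diagonal. The resulting
inequality is \cite[Theorem~4.1]{ACO}, and we recall its short proof. For
$S\subseteq\{1,\ldots,n\}$, we write $L_S$ for the list $(L_i)_{i\in S}$.

\begin{lemma}\label{lem:lifting}
For all convex bodies $L_1,\ldots,L_n$ in $\R^n$,
\[
D\cdot V(L_1,\ldots,L_n)\le
\sum_{|S|=k}V(L_S,K_{k+1},\ldots,K_n)\,V(L_{S^c},K_1,\ldots,K_k).
\]
\end{lemma}

\begin{proof}
Let $\Delta(x)\ce(x,x)$ and consider
\[
W\ce\binom{2n}{n}V(\iota_2K_1,\ldots,\iota_2K_k,\iota_1K_{k+1},\ldots,\iota_1K_n,
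\Delta L_1,\ldots,\Delta L_n).
\]
The shear $(x,y)\mapsto(x-y,y)$ maps $\Delta L_i$ to $\iota_2L_i$. Followed by $\pi$, it
maps $\iota_2K_i$ to $-K_i$ and $\iota_1K_i$ to $K_i$. So \eqref{eq:projection} gives
$W=D\cdot V(L_1,\ldots,L_n)$.

Now replace each $\Delta L_i$ by the larger set $\iota_1L_i+\iota_2L_i$ and expand. A term
of the expansion is given by the set $S$ of indices for which $\iota_1L_i$ is chosen. It
vanishes unless each factor of $\R^n\times\R^n$ contains exactly $n$ arguments, that is,
unless $|S|=k$. Formula~\eqref{eq:projection} evaluates the remaining terms.
\end{proof}

\paragraph{A linear operator.}
Let $\forms_m$ be the space of forms of degree $m\ge0$ in $x_1,\ldots,x_k$. For a positive
form $P\in\forms_k$, define
\[
T_P:\forms_m\to\forms_m,\qquad T_PQ\ce\partial_1\cdots\partial_k(PQ),
\]
and let $\lambda_m(P)$ be the spectral radius of this operator. Write $\one$ for the
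all-ones vector. The coefficient of $x^{\beta'}$ in $T_Px^\beta$ is positive if
$\beta'+\one-\beta\ge0$, and it is zero otherwise. It is thus positive if $\beta'=\beta$,
and also if $\beta'$ arises from $\beta$ by moving one unit to another coordinate. In the
monomial basis, $T_P$ is therefore nonnegative and irreducible with positive diagonal.

Lemma~\ref{lem:lifting} leaves the bodies $L_i$ free. The operator $T_P$ lets us use all
lists made of the bodies $K_1,\ldots,K_k$ at once.

\begin{lemma}\label{lem:eigenvalue}
The form
\[
P(x)\ce\frac1{k!}V\bigl((x_1K_1+\cdots+x_kK_k)[k],K_{k+1},\ldots,K_n\bigr)
\]
is positive and Lorentzian. It satisfies $\partial_1\cdots\partial_kP=V(K_1,\ldots,K_n)$
and $D\le\lambda_{n-k}(P)$.
\end{lemma}

\begin{proof}
Up to a positive factor, $P$ arises from $\vol(x_1K_1+\cdots+x_nK_n)$ by applying
$\partial_{k+1}\cdots\partial_n$ and setting $x_{k+1}=\cdots=x_n=0$. Hence it is Lorentzian.
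Put $m\ce n-k$ and
\[
F(x)\ce\frac1{m!}V\bigl((x_1K_1+\cdots+x_kK_k)[m],K_1,\ldots,K_k\bigr).
\]
Let $K^\gamma$ denote the list $K_1[\gamma_1],\ldots,K_k[\gamma_k]$. For $|\gamma|=k$ and
$|\beta|=m$ we have
\[
\partial^\gamma P=V(K^\gamma,K_{k+1},\ldots,K_n),\qquad\partial^\beta F=V(K^{\beta+\one}).
\]
This shows that $P$ and $F$ are positive, and it gives the value of
$\partial_1\cdots\partial_kP$.

Apply Lemma~\ref{lem:lifting} to the list $(L_1,\ldots,L_n)=K^{\beta+\one}$. The left-hand
side is $D\,\partial^\beta F$. By the Leibniz rule, the right-hand side is
$\partial^{\beta+\one}(PF)=\partial^\beta T_PF$, because exactly $k$ of the $n$ derivatives
must act on $P$. Thus $T_PF\ge DF$ coefficientwise, and $D\le\lambda_m(P)$ follows.
\end{proof}

\section{Lorentzian forms in three variables}\label{sec:ternary}

Throughout this section, $k,m\ge1$ and $G(y,z,\xi)$ is a Lorentzian form of degree $m+1$.
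For $j,l\ge0$ with $j+l\le m+1$, put
\[
g(j,l)\ce\partial_y^j\partial_z^l\partial_\xi^{m+1-j-l}G.
\]
We assume that
\begin{equation}\label{eq:support}
g(j,l)>0\quad\text{if and only if}\quad j\le k\text{ and }l\le m.
\end{equation}
For $1\le s\le m+1$, we call the sequence $g(0,s),g(1,s-1),\ldots,g(s,0)$ the
\emph{$s$-th level} of $G$. Its \emph{slope} and its \emph{cost} are
\[
\sigma_s\ce\frac{g(1,s-1)}{g(0,s)},\qquad
c_s\ce\frac{1}{g(1,s-1)}\sum_{j=0}^s\binom sj g(j,s-j).
\]
By \eqref{eq:support}, we have $0<\sigma_s<\infty$ for $s\le m$, and $\sigma_{m+1}=\infty$.
Our goal is to find a level of small cost.

\paragraph{Two bounds for the cost.}
The first bound looks at one level only.

\begin{lemma}\label{lem:one_level}
Let $1\le s\le m$. Then $g(j+1,s-j-1)\le\sigma_s\,g(j,s-j)$ for $0\le j<s$, and
\[
c_s\le\frac{(1+\sigma_s)^s}{\sigma_s}.
\]
\end{lemma}

\begin{proof}
By the first inequality of Lemma~\ref{lem:hessian}, every level is a log-concave sequence.
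For $s\le m$, the positive terms form an initial segment of the level. The ratios of
consecutive terms are therefore at most the first ratio $\sigma_s$. Hence
$g(j,s-j)\le\sigma_s^{j-1}g(1,s-1)$ for all $j\ge0$, and the binomial theorem gives the
bound on $c_s$.
\end{proof}

This bound is useless when the slope is large, and the slope may jump from a small value
to a large one between two levels. The next lemma handles such a jump. After rescaling,
a small slope on the previous level forces the current level to be concave wherever it
increases.

\begin{lemma}\label{lem:two_levels}
Let $2\le s\le m+1$ and $\sigma_s\ge\frac1{s-1}$. Then, for every real
$x\ge\max\{\sigma_{s-1},\frac1{s-1}\}$,
\[
c_s\le s(1+x)^{s-1}.
\]
\end{lemma}

\begin{proof}
Note that $(1+t)/t\le s$ for $t\ge\frac1{s-1}$. If $\sigma_s\le x$, then $s\le m$, and
Lemma~\ref{lem:one_level} gives $c_s\le s(1+\sigma_s)^{s-1}\le s(1+x)^{s-1}$.

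Assume now that $x<\sigma_s$, and put
\[
u_j\ce x^{1-j}\,\frac{g(j,s-j)}{g(1,s-1)}\qquad(0\le j\le s).
\]
Then $u_1=1$, and $d\ce u_1-u_0=1-x/\sigma_s$ lies in $(0,1]$. We claim that
\begin{equation}\label{eq:concave}
u_{j+2}-u_{j+1}\le\max\{u_{j+1}-u_j,\,0\}\qquad(0\le j\le s-2).
\end{equation}
To prove this, we may assume that $u_{j+2}>u_{j+1}$. Then $j+2\le k$ and $u_{j+1}>0$ by
\eqref{eq:support}. Consider the quadratic form
$\partial_y^j\partial_z^{s-2-j}\partial_\xi^{m+1-s}G$. Its Hessian has the entries
\begin{align*}
a_{11}&=g(j+2,s-j-2),&a_{12}&=g(j+1,s-j-1),&a_{22}&=g(j,s-j),\\
a_{13}&=g(j+1,s-j-2),&a_{23}&=g(j,s-j-1)>0.
\end{align*}
The entries $a_{23}$ and $a_{13}$ are consecutive terms of level $s-1$. So
Lemma~\ref{lem:one_level} gives $\theta=a_{13}/a_{23}\le\sigma_{s-1}\le x$. With
$\rho\ce\theta/x\in[0,1]$, the two inequalities of Lemma~\ref{lem:hessian} become
\[
u_ju_{j+2}\le u_{j+1}^2,\qquad u_{j+2}\le2\rho u_{j+1}-\rho^2u_j .
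\]
The first one shows that $u_j<u_{j+1}$. The right-hand side of the second one is then
increasing in $\rho\in[0,1]$, so $u_{j+2}\le2u_{j+1}-u_j$. This proves \eqref{eq:concave}.

By \eqref{eq:concave} and induction, all differences $u_{j+1}-u_j$ are at most $d$. Hence
$u_j\le(1-d)+dj$ for all $j$, and
\[
c_s=\sum_{j=0}^s\binom sj x^{j-1}u_j
\le(1-d)\frac{(1+x)^s}{x}+d\,s(1+x)^{s-1}\le s(1+x)^{s-1}.\qedhere
\]
\end{proof}

\paragraph{Choosing a level.}
For $0<p<1$ and integers $s\ge2$, define
\[
\kappa_s(p)\ce ps\Bigl(1-p+\frac1s\Bigr)^{s-1},\qquad
\kappa(p)\ce\max\Bigl\{1,\ \sup_{s\ge2}\kappa_s(p)\Bigr\}.
\]

\begin{lemma}\label{lem:level}
For every $0<p<1$ there is a $b\in\{0,\ldots,m\}$ with $p(1-p)^b\,c_{b+1}\le\kappa(p)$.
\end{lemma}

\begin{proof}
Let $s$ be the smallest index in $\{2,\ldots,m+1\}$ with $\sigma_s\ge\frac1{s-1}$. It exists
because $\sigma_{m+1}=\infty$. We have $(s-2)\sigma_{s-1}<1$, trivially for $s=2$ and by
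minimality for $s>2$. Put $\tau\ce\frac{1}{s(1-p)}$, so that
\[
p(1-p)^{s-2}\,\frac{(1+\tau)^{s-1}}{\tau}=p(1-p)^{s-1}\,s(1+\tau)^{s-1}=\kappa_s(p).
\]
There are three cases.

Suppose that $\tau<\sigma_{s-1}$. The function $(1+t)^{s-1}/t$ decreases as long as
$(s-2)t<1$. So Lemma~\ref{lem:one_level} gives $c_{s-1}\le(1+\tau)^{s-1}/\tau$, and we take
$b=s-2$.

Suppose that $\tau\ge\max\{\sigma_{s-1},\frac1{s-1}\}$. Then Lemma~\ref{lem:two_levels}
gives $c_s\le s(1+\tau)^{s-1}$, and we take $b=s-1$.

In the remaining case, $\sigma_{s-1}\le\tau<\frac1{s-1}$. Lemma~\ref{lem:two_levels} with
$x=\frac1{s-1}$ gives $c_s\le s^s/(s-1)^{s-1}$. The function $p(1-p)^{s-1}$ is largest at
$p=1/s$, so $p(1-p)^{s-1}c_s\le1$. Again we take $b=s-1$.
\end{proof}

The constant $\kappa(p)$ is close to $1$.

\begin{lemma}\label{lem:kappa}
We have $\kappa(p)\le e^{p^2/2}$ for $0<p<1$, and $\kappa(p)\le\frac{256}{243}$ for
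$0<p\le\frac12$.
\end{lemma}

\begin{proof}
With $t\ce ps$ we have $\kappa_s(p)=t\bigl(1+\frac{1-t}{s}\bigr)^{s-1}$. Hence
\[
\log\kappa_s(p)\le\log t+\frac{s-1}{s}(1-t)=\log t+1-t+\frac{p(t-1)}{t}.
\]
For $t\le1$ this is at most $0$. For $t\ge1$ we use $\log t\le\frac12(t-\frac1t)$ and get
\[
\log\kappa_s(p)\le\frac1t\Bigl(p(t-1)-\frac{(t-1)^2}{2}\Bigr)\le\frac{p^2}{2}.
\]

Now let $p\le\frac12$. Then $\kappa_2(p)=3p-2p^2\le1$. For $s\ge3$, the maximum over
$0<t<s$ is attained at $t=1+\frac1s$, so
$\kappa_s(p)\le(1+\frac1s)(1-\frac1{s^2})^{s-1}$. For $s=3$ this equals $\frac{256}{243}$.
For $s\ge4$ its logarithm is at most
$\frac1{2s^2}+\frac1{3s^3}<0.04<\log\frac{256}{243}$.
\end{proof}

\section{Eliminating variables}\label{sec:elimination}

\paragraph{One step.}
We now compare the operator of $P$ with that of a form in one variable fewer. The link is
a form in three variables, built from $P$ and from an eigenvector of $T_P$.

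\begin{lemma}\label{lem:step}
Let $k\ge2$, let $P\in\forms_k$ be positive and Lorentzian, and put
$R\ce\partial_1P|_{x_1=0}$. For every $m\ge0$ and $0<p<1$ there is a $b\in\{0,\ldots,m\}$
with
\[
\lambda_m(P)\le\frac{\kappa(p)}{p(1-p)^b}\,\lambda_{m-b}(R).
\]
\end{lemma}

\begin{proof}
The form $R$ is positive and Lorentzian. It has degree $k-1$ in the $k-1$ variables
$x'\ce(x_2,\ldots,x_k)$. Write $\partial'\ce\partial_2\cdots\partial_k$, so that
$T_RF=\partial'(RF)$. Since $\lambda_0(P)=\partial_1\partial'P=\lambda_0(R)$, we may assume
that $m\ge1$.

Put $\lambda\ce\lambda_m(P)$ and
\[
Q\ce\lim_{t\to\infty}\lambda^{-t}\,T_P^t\,(x_1+\cdots+x_k)^m.
\]
By the Perron--Frobenius theorem, $Q$ is a positive form with $T_PQ=\lambda Q$. By
Theorem~\ref{thm:BH}, each term of the sequence is Lorentzian, and hence so is $Q$.
Let $P_j\ce\partial_1^jP|_{x_1=0}$ and $Q_l\ce\partial_1^lQ|_{x_1=0}$. These are positive
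forms in $x'$ for $j\le k$ and $l\le m$, respectively, and they are zero otherwise.
Note that $P_1=R$. Apply $\partial_1^b$ to the equation $\lambda Q=T_PQ$ and set $x_1=0$.
This gives
\begin{equation}\label{eq:eigen}
\lambda Q_b=\sum_{j=0}^{b+1}\binom{b+1}{j}\partial'(P_jQ_{b+1-j})\qquad(0\le b\le m).
\end{equation}

Fix an integer $t\ge0$. We replace $x_1$ by a new variable $y$ in $P$ and by a new variable
$z$ in $Q$, and we define
\[
G_t(y,z,\xi)\ce
\Bigl(T_R^t\,\partial'\bigl(P(y,x')\,Q(z,x')\bigr)\Bigr)\Big|_{x'=(\xi,\ldots,\xi)}.
\]
Here $T_R$ acts by $F\mapsto\partial'(RF)$ on polynomials in $(y,z,x')$. The form $G_t$ has
degree $m+1$. It is obtained from Lorentzian forms by products, derivatives and a
nonnegative substitution, so it is Lorentzian. In the notation of Section~\ref{sec:ternary},
\[
g(j,l)=(m+1-j-l)!\;\bigl(T_R^t\,\partial'(P_jQ_l)\bigr)(\one).
\]
If $j\le k$, $l\le m$ and $j+l\le m+1$, then $P_jQ_l$ is a positive form of degree at least
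$k-1$. So $g(j,l)>0$ in this case, and \eqref{eq:support} holds.

Apply $T_R^t$ to \eqref{eq:eigen} and evaluate at $\one$. The factorial in $g(j,l)$ is
constant on each level, and $\partial'(P_1Q_b)=T_RQ_b$. Therefore
\[
\lambda=c_{b+1}\cdot\frac{(T_R^{t+1}Q_b)(\one)}{(T_R^tQ_b)(\one)}\qquad(0\le b\le m),
\]
where $c_{b+1}$ is the cost of level $b+1$ of $G_t$. By Lemma~\ref{lem:level}, for each $t$
there is a $b$ with $p(1-p)^bc_{b+1}\le\kappa(p)$. Some $b$ works for infinitely many $t$.
Since $Q_b$ is a positive form of degree $m-b$, the fraction tends to $\lambda_{m-b}(R)$ as
$t\to\infty$. The claim follows.
\end{proof}

\paragraph{The spectral bound.}
For an integer $\ell\ge1$, put
\[
a_\ell(p)\ce\sup_{N\ge\ell}\binom N\ell p^\ell(1-p)^{N-\ell}.
\]
Iterating Lemma~\ref{lem:step} gives the first main theorem. Its hypothesis on the last
$\ell$ variables is empty for $\ell=1$.

\begin{maintheorem}[Spectral bound]\label{thm:spectral}
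Let $1\le\ell\le k$, and let $P$ be a positive Lorentzian form of degree $k$ in $k$
variables that depends on the last $\ell$ variables only through their sum. Then, for all
$m\ge0$ and $0<p<1$,
\[
\lambda_m(P)\le\frac{\kappa(p)^{k-\ell}\,a_\ell(p)}{p^k(1-p)^m}\;
\partial_1\cdots\partial_kP.
\]
\end{maintheorem}

\begin{proof}
Put $c\ce\partial_1\cdots\partial_kP$. We fix $\ell$ and $p$ and use induction on $k$.

If $k=\ell$, then $P=c\,(x_1+\cdots+x_\ell)^\ell/\ell!$. The positive form
$(x_1+\cdots+x_\ell)^m$ is an eigenvector of $T_P$ with eigenvalue $\binom{m+\ell}{\ell}c$.
So this eigenvalue is $\lambda_m(P)$, and the claim follows from the definition of
$a_\ell(p)$.

If $k>\ell$, then $R=\partial_1P|_{x_1=0}$ satisfies the hypotheses with $k-1$ in place of
$k$, and $\partial_2\cdots\partial_kR=c$. With $b$ as in Lemma~\ref{lem:step}, the induction
hypothesis gives
\[
\lambda_m(P)\le\frac{\kappa(p)}{p(1-p)^b}\cdot
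\frac{\kappa(p)^{k-1-\ell}\,a_\ell(p)}{p^{k-1}(1-p)^{m-b}}\,c
=\frac{\kappa(p)^{k-\ell}\,a_\ell(p)}{p^k(1-p)^m}\,c.\qedhere
\]
\end{proof}

\paragraph{Mixed volumes.}
It remains to choose $p$. The case $\ell=1$ of the following theorem
implies~\eqref{eq:result}.

\begin{maintheorem}\label{thm:geometric}
Let $1\le\ell\le k\le n/2$, and let $K_1,\ldots,K_n$ be convex bodies in $\R^n$ such that
$\ell$ of the bodies $K_1,\ldots,K_k$ coincide. Then
\[
V(-K_1,\ldots,-K_k,K_{k+1},\ldots,K_n)\le
1.6\,\sqrt{\frac k\ell}\;\eta^{\,k-\ell}\binom nk\,V(K_1,\ldots,K_n),
\]
where $\eta\ce\min\bigl\{e^{k^2/(2n^2)},\frac{256}{243}\bigr\}$.
\end{maintheorem}

\begin{proof}
Order the reflected bodies so that the last $\ell$ of them coincide. Apply Main
Theorem~\ref{thm:spectral} to the form $P$ of Lemma~\ref{lem:eigenvalue}, with $m=n-k$ and
$p=k/n\le\frac12$. Lemma~\ref{lem:kappa} gives $\kappa(p)\le\eta$, so
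\[
D\le\frac{\eta^{k-\ell}\,a_\ell(p)}{p^k(1-p)^{n-k}}\,V(K_1,\ldots,K_n).
\]
For $0<j<N$ we have the standard estimates~\cite[Chapter~10, Lemma~7]{MS}
\[
\sqrt{\frac{N}{8j(N-j)}}\le
\binom Nj\Bigl(\frac jN\Bigr)^j\Bigl(1-\frac jN\Bigr)^{N-j}
\le\sqrt{\frac{N}{2\pi j(N-j)}}.
\]
The lower estimate yields $p^{-k}(1-p)^{-(n-k)}\le\sqrt{8k}\binom nk$.

In the definition of $a_\ell(p)$, the term for $N$ divided by the term for $N-1$ is
$N(1-p)/(N-\ell)$. This ratio is at least $1$ exactly when $N\le\ell/p$. So the supremum is
attained at $N=\lfloor\ell/p\rfloor\ge2\ell$. Replacing $p$ by $\ell/N$ does not decrease
this term, and the upper estimate gives $a_\ell(p)\le1/\sqrt{\pi\ell}$. The theorem follows
because $\sqrt{8/\pi}<1.6$.
\end{proof}

\section{Conclusions and further remarks}\label{sec:conclusions}

Main Theorem~\ref{thm:geometric} extends by continuity to all nonempty compact convex sets,
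and in particular to Newton polytopes. By Bernstein's theorem~\cite{Bernstein}, it therefore
applies to generic systems of $n$ Laurent polynomial equations with given supports. If we
replace every variable by its inverse in $k\le n/2$ of the equations, the number of
solutions in the complex torus grows by at most the factor in~\eqref{eq:result}.

The equality $C(n,k)=\binom nk$ is not proved here. By Lemma~\ref{lem:eigenvalue}, it would
follow from the inequality
\[
\lambda_m(P)\le\binom{m+k}{k}\,\partial_1\cdots\partial_kP
\]
for positive Lorentzian forms, which is an equality for $P=(x_1+\cdots+x_k)^k$. We do not
know whether this inequality holds.

Our argument loses in two places. The factor $\sqrt k$ arises because the induction
compares $\lambda_m(P)$ with a geometric sequence in $m$, and not with a binomial
coefficient. The factor $\kappa(p)$ is paid once for each eliminated variable. The
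Lorentzian form $(y+\xi)(\tau y+z)^{s-1}$ has $c_{s-1}=(1+\tau)^{s-1}/\tau$ and
$c_s=s(1+\tau)^{s-1}$, which are exactly the two bounds used in Lemma~\ref{lem:level}.
It does not satisfy \eqref{eq:support}, but it suggests that removing $\kappa(p)$ will
require more information on the forms $G_t$ than their Lorentzian property.

\end{document}
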